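\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\h{\widehat{h}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\O{\mathcal{O}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\rk{\operatorname{rk}}
\def\pf{\noindent \emph{Proof:} }
\def\qed{\hfill $\Box$ \vspace{10 pt}}

\begin{document}

\title{Asymptotic cohomological functions in complexity zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a complete complex variety with a reductive group action of
complexity at most one, for instance a spherical variety. We prove that
all asymptotic cohomological functions of $X$ are piecewise polynomial
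with respect to a finite rational fan. This extends the theorem of
Hering, K\"uronya, and Payne on toric varieties, and it is false in
complexity two. On spherical varieties we write these functions, and the
self-intersection number, as integrals over the bounded regions of a
hyperplane arrangement. We also prove the asymptotic converse to Serre
vanishing for all complete $\Q$-factorial varieties, without assuming
projectivity.
\end{abstract}

\section{Introduction}

Let $D$ be a Cartier divisor on a complete complex variety $X$ of
dimension $n \geq 1$. When $D$ is ample, its large multiples have
cohomology only in degree zero, and the growth of that cohomology is
governed by the polynomial $(D^{n})$. In general the cohomology is spread
over several degrees, and its growth is recorded by the asymptotic
cohomological functions
\[
   \h^{i}(D) = \limsup_{m} \frac{h^{i}(X,\O(mD))}{m^{n}/n!}.
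\]
K\"uronya proved that these extend to continuous homogeneous functions on
$N^{1}(X)_{\R}$ \cite{Kuronya}.\footnote{The complete case reduces to the
projective case, because pulling back by a proper birational morphism
changes $h^{i}(X, \O(mD))$ by $O(m^{n-1})$.}

Call a function on a real vector space with a lattice \emph{piecewise
polynomial} if it agrees with a rational polynomial on the relative
interior of each cone of a finite complete rational fan. Hering,
K\"uronya, and Payne showed that on a toric variety each $\h^{i}$ is a
continuous, piecewise polynomial function on $A_{n-1}(X)_{\R}$, and they
asked whether their results extend to regular compactifications of
reductive groups \cite{HKP}. Chamber descriptions of the $\h^{i}$ are
also known for surfaces and flag varieties \cite{BKS, Kuronya}. The
cohomology of line bundles has been computed on group compactifications
\cite{Kato, Tchoudjem1}, on wonderful varieties of minimal rank
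\cite{Tchoudjem2}, and on horospherical varieties \cite{DC}. On general
spherical varieties, and on unirational varieties of complexity one,
there are finiteness theorems for global sections and for the cone of
curves \cite{Brion, Knop, BK}, but these do not control higher
cohomology.

Let $G$ be a connected reductive group, with Borel subgroup $B$ and
maximal torus $T \subset B$. After passing to a finite cover of $G$, we
may assume that line bundles on normal $G$-varieties are linearizable.
The \emph{complexity} of a $G$-variety is the codimension of a general
$B$-orbit. The normal varieties of complexity zero are the spherical
varieties. Examples of complexity one include $n$-folds with an effective
action of an $(n-1)$-dimensional torus, and threefolds with an open
$SL_{2}$-orbit. Our main result covers all of them.

\begin{theorem}[Piecewise polynomiality] \label{main}
Let $X$ be a complete $G$-variety of complexity at most one. Then
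$\h^{i}(D)$ is a limit for every Cartier divisor $D$, and $\h^{i}$ is
piecewise polynomial on $N^{1}(X)_{\R}$. If $X$ is normal and
$A_{n-1}(X)$ is finitely generated, then the limit exists for all Weil
divisors and extends to a continuous, piecewise polynomial function on
$A_{n-1}(X)_{\R}$.
\end{theorem}

\noindent The second statement applies to every complete spherical
variety. The bound on the complexity is optimal for every $G$, and for
nonreductive groups the theorem fails even in complexity zero; examples
are given in Section 5. We do not treat Weil divisors when the class
group is not finitely generated and, unlike \cite{HKP}, we need
characteristic zero.

For spherical varieties the proof yields a formula. Suppose $X$ is
smooth, projective, and spherical. Let $B/B_{x}$ be its open $B$-orbit,
let $Q \supset B$ be the stabilizer of this orbit, and let
$M \cong \Z^{r}$ be the lattice of characters of $B$ that are trivial on
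the identity component $B_{x}^{0}$. Choose a smooth projective
$Q$-equivariant compactification $Z$ of $B/B_{x}^{0}$ that maps to $X$,
with simple normal crossing boundary
$\partial Z = \sum_{\rho \in \Delta} D_{\rho}$. Each $u \in M$ is the
weight of a rational function $x^{u}$ on $Z$, whose order along
$D_{\rho}$ we write as $\langle u, v_{\rho} \rangle$. If $D$ is a
$B$-stable divisor on $X$, with pullback $\sum d_{\rho} D_{\rho}$, and
$I \subset \Delta$, set
\[
   P_{D,I} = \{ u \in M_{\R} : \langle u, v_{\rho} \rangle + d_{\rho}
   \geq 0 \mbox{ exactly when } \rho \in I \}.
\]
Put $D_{I} = \bigcup_{\rho \in I} D_{\rho}$. We will see that there are
nonnegative integers $\mu_{I}^{j}$ with
\[
   \sum_{j} \dim H^{j}(Z \smallsetminus D_{I}, \partial Z \smallsetminus
   D_{I}; \C) \, t^{j} = (1+t)^{r} \sum_{j} \mu^{j}_{I} \, t^{j},
\]
and we set $\chi_{I} = \sum_{j} (-1)^{j} \mu_{I}^{j}$. Let $\lambda_{D}$
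be the weight of the canonical rational section of $\O(D)$, for any
linearization. Finally, with $\delta$ the half sum of the positive roots
and $\alpha$ running over the roots of the unipotent radical $Q_{u}$, put
\begin{equation} \label{weyl}
   \Pi(\lambda) = \prod_{\alpha}
   \frac{\langle \lambda, \alpha^{\vee} \rangle}
        {\langle \delta, \alpha^{\vee} \rangle},
   \qquad
   \ell(\lambda) = \# \{ \alpha : \langle \lambda, \alpha^{\vee} \rangle
   < 0 \}.
\end{equation}
Lebesgue measure on $M_{\R}$ is normalized so that $M$ has covolume one.

\begin{theorem}[Integral formula] \label{formula}
Let $X$ be a smooth projective spherical variety. There is a positive
integer $w$ such that
\begin{eqnarray*}
   \h^{i}(D) & = & \frac{n!}{w} \sum_{P_{D,I} \ \mathrm{bounded}}
   \int_{P_{D,I}} \mu_{I}^{\, i + \ell(\lambda_{D} + u)} \,
   |\Pi(\lambda_{D} + u)| \, du, \\
   (D^{n}) & = & \frac{n!}{w} \sum_{P_{D,I} \ \mathrm{bounded}}
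   \chi_{I} \int_{P_{D,I}} \Pi(\lambda_{D} + u) \, du,
\end{eqnarray*}
for every $B$-stable divisor $D$ with $d_{\rho} \neq 0$ whenever
$v_{\rho} = 0$.
\end{theorem}

\noindent The excluded divisors lie in finitely many hyperplanes, where
the values are determined by continuity, and $w$ can be read off from a
single ample divisor. For a toric variety one can take $Z = X$. Then
nothing is excluded, $w = 1$, $\Pi = 1$, and we recover Proposition 4 and
Theorem 1 of \cite{HKP}. For ample divisors, compare Brion's formula for
the degree as an integral over the moment polytope \cite{Brion}.

Hering, K\"uronya, and Payne also characterized ampleness on complete
simplicial toric varieties by the vanishing of the higher $\h^{i}$. De
Fernex, K\"uronya, and Lazarsfeld proved the same criterion for complex
projective varieties \cite{dFKL}, and Murayama for projective varieties
over any field \cite{Murayama}. Both proofs use an ample divisor, whereas
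in the toric theorem projectivity is part of the conclusion. We remove
the projectivity hypothesis in general, by a short argument that needs no
group action.

\begin{theorem}[Converse to Serre vanishing] \label{serre}
Let $X$ be a complete normal $\Q$-factorial variety. A class in
$N^{1}(X)_{\R}$ is ample if and only if it has a neighborhood on which
$\h^{1}, \ldots, \h^{n}$ are zero.
\end{theorem}

Our proof of Theorem \ref{main} never computes the cohomology of a line
bundle on $X$. We compute instead its logarithmic de Rham cohomology
along the horospheres of $X$, that is, the general orbits of maximal
unipotent subgroups of $G$ (see \cite{Timashev, Zhgoon} for their
geometry). This computation, in Sections 2 and 3, involves only topology,
connections on a curve, and Bott's theorem. In an appendix we show that
the asymptotic cohomology of a complex of differential operators is
determined by its generic ranks and by the $\h^{i}$. This lets us solve
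for the $\h^{i}$ in Section 4.

\section{Cohomology of logarithmic de Rham complexes}

In this section there is no group action. Let $Z$ be a smooth projective
variety with a simple normal crossing divisor
$\partial Z = \sum_{\rho \in \Delta} D_{\rho}$, and let
$f : Z \rightarrow C$ be a surjection onto a point or a smooth projective
curve. Call $D_{\rho}$ horizontal if it dominates $C$, and vertical
otherwise. When $C$ is a curve, we assume that the union of the vertical
components is $f^{-1}(\Sigma)$ for a finite set $\Sigma \subset C$, and
that $f^{*}\Omega^{1}_{C}(\log \Sigma)$ is a subbundle of
$\Omega^{1}_{Z}(\log \partial Z)$. Write $\Omega_{f}^{\bullet}$ for the
relative logarithmic de Rham complex. For each integral divisor
$E = \sum e_{\rho} D_{\rho}$, the exterior derivative preserves
$\Omega_{f}^{\bullet}(E)$, and we set
\[
   \beta^{j}(E) = \dim \HH^{j}(Z, \Omega^{\bullet}_{f}(E)).
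\]

When $C$ is a curve, the coherent sheaves
$R^{j}f_{*}\Omega_{f}^{\bullet}(E)$ carry the Gauss-Manin connection,
which has logarithmic poles along $\Sigma$ \cite{Katz}. If $y$ is a local
parameter at $p \in \Sigma$ and $\tau = d \log y$, the covariant
derivative $\vartheta$ along $y \partial_{y}$ is the connecting map of
\begin{equation} \label{GM}
   0 \rightarrow \Omega_{f}^{\bullet}(E)[-1]
   \stackrel{\tau \wedge}{\longrightarrow}
   \Omega_{Z}^{\bullet}(\log \partial Z)(E) \rightarrow
   \Omega_{f}^{\bullet}(E) \rightarrow 0.
\end{equation}
Restricting (\ref{GM}) to $D_{\rho}$ defines $\vartheta$ on the higher
direct images of
\[
   \mathcal{S}^{\bullet} = \Omega_{f}^{\bullet}(E) /
   \Omega_{f}^{\bullet}(E - D_{\rho}),
\]
compatibly with the long exact sequence. We begin with a standard residue
computation; compare \cite{Deligne, EV}.

\begin{lemma} \label{residue}
If $D_{\rho}$ is horizontal and $e_{\rho} \neq 0$, then
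$\mathcal{S}^{\bullet}$ is exact. If $D_{\rho}$ is a component of
$f^{*}p$ of multiplicity $m_{\rho}$, then $\vartheta$ acts on
$R^{j}f_{*}\mathcal{S}^{\bullet}$ as the scalar $-e_{\rho}/m_{\rho}$.
\end{lemma}

\pf Let $z$ be a local coordinate defining $D_{\rho}$. Contraction with
$z \partial_{z}$ is a well defined operator $\iota$ on
$\Omega_{Z}^{\bullet}(\log \partial Z)(E)|_{D_{\rho}}$, and Cartan's
formula gives $d \iota + \iota d = -e_{\rho}$. In the horizontal case,
forms pulled back from $C$ have no residue along $D_{\rho}$, so $\iota$
descends to $\mathcal{S}^{\bullet}$. This proves the first claim. In the
vertical case $\iota(\tau) = m_{\rho}$, so
$s(\omega) = m_{\rho}^{-1} \iota(\tau \wedge \omega)$ splits the
restriction of (\ref{GM}) term by term. The second claim follows, because
$ds(\omega) - s(d\omega) = -(e_{\rho}/m_{\rho}) \, \tau \wedge \omega$.
\qed

Thus a horizontal coefficient $e_{\rho}$ can be replaced by $0$ if it is
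nonnegative, and by $-1$ if it is negative, without changing
$\Omega_{f}^{\bullet}(E)$ up to quasi-isomorphism. When $C$ is a point,
the usual comparison with singular cohomology \cite{Deligne, EV} gives
\begin{equation} \label{topology}
   \beta^{j}(E) = \dim H^{j}(Z \smallsetminus D_{I}, \partial Z
   \smallsetminus D_{I}; \C), \qquad I = \{ \rho : e_{\rho} \geq 0 \}.
\end{equation}
When $C$ is a curve, we use the familiar fact that a connection preserves
the Harder-Narasimhan filtration wherever the slopes have a large gap.

\begin{lemma} \label{slopes}
Let $\V$ be a vector bundle on the curve $C$, with a connection that has
logarithmic poles along $\Sigma$. Then
\[
   h^{0}(C, \V) = \max_{\W} \deg \W + O(1),
\]
where $\W$ runs over the subbundles preserved by the connection,
including zero, and the constant depends only on $C$, $\Sigma$, and
$\rk \V$.
\end{lemma}

\pf The lower bound is Riemann-Roch. Let $k = 2g(C) + \# \Sigma + 1$. For
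some $0 \leq i \leq \rk \V$, the interval $[-(i+1)k, -ik)$ contains no
Harder-Narasimhan slope of $\V$. Let $\W$ be the step of the filtration
that collects the slopes $\geq -ik$. The $\O_{C}$-linear map
$\W \rightarrow (\V / \W) \otimes \Omega^{1}_{C}(\log \Sigma)$ induced by
the connection is zero, since all slopes of its target are less than
$-ik$. So $\W$ is preserved. The slopes of $\V/\W$ are negative, so
$h^{0}(\V) = h^{0}(\W)$. The slopes of $\W$ are bounded below, so
$h^{1}(\W)$ is bounded and $h^{0}(\W) = \deg \W + O(1)$. \qed

\begin{proposition} \label{curve}
If $C$ is a curve, there is a homogeneous, piecewise linear function
$\widehat{\beta}^{j}$ on $\R^{\Delta}$, not necessarily continuous, such
that $\beta^{j} - \widehat{\beta}^{j}$ is bounded on $\Z^{\Delta}$.
\end{proposition}

\pf By Lemma \ref{residue}, it suffices to fix the horizontal part
$E_{0}$ of $E$ and let the vertical coefficients vary. Put
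$\V_{E} = R^{j}f_{*}\Omega_{f}^{\bullet}(E)$. By the Leray spectral
sequence, it is enough to prove the assertion for $h^{0}(\V_{E})$ and
$h^{1}(\V_{E})$. Outside $\Sigma$, the sheaf $\V_{E}$ is a vector bundle
with connection that does not depend on $E$. Let $V$ be its generic
stalk. For a subspace $W \subset V$ preserved by the connection, let
$\W_{E}$ be the intersection of $W$ with the image of $\V_{E}$ in $V$. We
will compute the length of the torsion of $\V_{E}$ and the degrees of the
$\W_{E}$.

Fix $p \in \Sigma$. Since $\vartheta y = y(\vartheta + 1)$, the
eigenvalues of $\vartheta$ on $y^{k}\V_{E}/y^{k+1}\V_{E}$ are among those
on $\V_{E}/y\V_{E}$, increased by $k$. The completed stalk of $\V_{E}$ at
$p$ is therefore a product of finite dimensional generalized eigenspaces
$\V_{E}^{\kappa}$, and $\V_{E}^{\kappa} = 0$ when the real part of
$\kappa$ is very negative. Passing to eigenspaces is exact. Inverting $y$
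gives eigenspaces $W^{\kappa} \subset V^{\kappa}$, of dimension at most
$\dim V$. Consider the numbers
\[
   \dim \ker (\V_{E}^{\kappa} \rightarrow V^{\kappa})
   \qquad \mbox{and} \qquad
   \dim \left( W^{\kappa} \cap \operatorname{im} (\V_{E}^{\kappa}
   \rightarrow V^{\kappa}) \right).
\]

For $D_{\rho}$ over $p$, Lemma \ref{residue} shows that
$\V^{\kappa}_{E - D_{\rho}} \rightarrow \V^{\kappa}_{E}$ is an
isomorphism unless $e_{\rho} + \kappa m_{\rho} = 0$. Also, multiplication
by $y$ identifies $\V_{E}^{\kappa}$ with $\V_{E - f^{*}p}^{\kappa + 1}$,
and the pair $W^{\kappa} \subset V^{\kappa}$ with
$W^{\kappa+1} \subset V^{\kappa+1}$. Let $m$ be a common multiple of the
$m_{\rho}$. If $\kappa \notin \frac{1}{m}\Z$, it follows that
$\V_{E}^{\kappa} \cong \V_{E}^{\kappa - k}$ for all $k$, so
$\V_{E}^{\kappa} = 0$. If $\kappa \in \frac{1}{m}\Z$, it follows that the
two numbers above depend only on $\kappa$ modulo $\Z$ and on the set
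\[
   J(\kappa, E) = \{ \rho : f(D_{\rho}) = p, \
   e_{\rho} + \kappa m_{\rho} \geq 0 \}.
\]
Denote them by $t_{p}(J, \kappa)$ and $\omega_{p,W}(J, \kappa)$. Both
vanish when $J$ is empty, as we see by making $\kappa$ very negative.
Making $\kappa$ very positive shows that $t_{p}$ also vanishes when $J$
contains every component over $p$. We obtain finite sums
\begin{eqnarray*}
   \operatorname{length} (\V_{E})_{\mathrm{tors}} & = &
   \sum_{p, \kappa} t_{p}(J(\kappa, E), \kappa), \\
   \deg \W_{E} - \deg \W_{E_{0}} & = & \sum_{p, \kappa}
   \big( \omega_{p,W}(J(\kappa, E), \kappa) -
   \omega_{p,W}(J(\kappa, E_{0}), \kappa) \big).
\end{eqnarray*}
The summands are periodic in $\kappa$ between any two consecutive numbers
among $0$ and the $-e_{\rho}/m_{\rho}$. Hence, on each cone where the
order of these numbers is fixed, both sums are rational linear functions
of $E$ up to a bounded error.

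As $W$ varies, there are only finitely many possibilities for the
collection of functions $(\omega_{p,W})_{p \in \Sigma}$. For each
possibility, choose $W$ with $\deg \W_{E_{0}}$ maximal; this can be done
because the degrees of subbundles of a fixed bundle are bounded above.
Then $\max_{W} \deg \W_{E}$ is attained, for every $E$, at one of these
finitely many subspaces. So it too is piecewise linear up to a bounded
error. Now Lemma \ref{slopes}, applied to $\V_{E}$ modulo torsion, gives
the assertion for $h^{0}(\V_{E})$. Riemann-Roch and the case $W = V$ give
it for $h^{1}(\V_{E})$. \qed

\section{Cohomology along horospheres}

Let $X$ be a smooth projective $G$-variety of complexity $c \leq 1$. Fix
very ample linearized line bundles $L_{1}, \ldots, L_{s}$, and nonzero
$B$-eigenvectors $\sigma_{k} \in H^{0}(X, L_{k})$. For $a \in \Z^{s}$,
write $L^{a} = \bigotimes L_{k}^{a_{k}}$ and
$\sigma^{a} = \prod \sigma_{k}^{a_{k}}$, and let $\lambda_{a}$ be the
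weight of $\sigma^{a}$. We put $\| a \| = 1 + |a|$.

Let $Q \supset B$ be the common stabilizer of all $B$-stable divisors,
let $H \supset T$ be its Levi subgroup, and let $\nu = \dim G/Q$. The
$\sigma_{k}$ are eigenvectors for $Q$, since their divisors are
$Q$-stable. The local structure theorem of Brion, Luna, Vust, and Knop
\cite[Theorem 4.7]{Timashev} provides a closed subgroup $H_{0}$, with
$[H,H] \subset H_{0} \subset H$, and a dense $Q$-stable open subset
\[
   X^{\circ} \cong Q/H_{0} \times C^{\circ},
\]
where $Q$ acts trivially on $C^{\circ}$ and $\dim C^{\circ} = c$. Shrink
$C^{\circ}$ so that the $\sigma_{k}$ have no zeros on $X^{\circ}$, and
write $C^{\circ} = C \smallsetminus \Sigma$ with $C$ smooth and
projective.

Let $K$ be the identity component of $H_{0}$, and let $M \cong \Z^{r}$ be
the character lattice of the torus $H/K$. Then $n = \nu + r + c$, and $M$
consists of the characters of $T$ that are trivial on the torus
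$T \cap K$. On the finite \'etale cover
$Z^{\circ} = Q/K \times C^{\circ}$ of $X^{\circ}$, each $u \in M$ gives
an invertible function $x^{u}$ of weight $u$.

Normalize the closure of $X^{\circ}$ in $X \times C$ in the function
field of $Z^{\circ}$, and resolve equivariantly. This gives a smooth
projective $Q$-variety $Z$ with morphisms $\varphi : Z \rightarrow X$ and
$f : Z \rightarrow C$, such that
$\partial Z = Z \smallsetminus Z^{\circ}$ has simple normal crossings. If
$c = 1$, enlarge $\Sigma$ so that all strata of $(Z, \partial Z)$ are
smooth over $C^{\circ}$, and resolve again over $\Sigma$. We are then in
the situation of Section 2. Set
\[
   E_{a,u} = \operatorname{div} (x^{u} \cdot \varphi^{*}\sigma^{a}).
\]
This divisor is supported on $\partial Z$ and depends linearly on
$(a,u)$.

Let $u_{1}, \ldots, u_{r}$ be a basis of $M$, and put
$\varepsilon_{k} = d \log x^{u_{k}}$. The vector fields of the $T$-action
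are logarithmic and tangent to the fibers of $f$. Among them we can
choose $\xi_{1}, \ldots, \xi_{r}$ such that $(\varepsilon_{k}(\xi_{l}))$
is the identity matrix. So the $\varepsilon_{k}$ are everywhere
independent sections of $\Omega^{1}_{f}$, and
\[
   \Omega_{\F}^{\bullet} = \Omega_{f}^{\bullet} /
   (\varepsilon_{1}, \ldots, \varepsilon_{r})
\]
is a $Q$-equivariant complex with locally free terms, in degrees
$0, \ldots, \nu$. On $Z^{\circ}$ it is the de Rham complex along the
orbits of $Q_{u}$. Define
\[
   \mu^{j}(E) = \dim \HH^{j}(Z, \Omega_{\F}^{\bullet}(E))^{T}.
\]

\begin{lemma} \label{clifford}
There is an isomorphism of graded vector spaces
\[
   \HH^{\bullet}(Z, \Omega_{f}^{\bullet}(E)) \cong
   \textstyle{\bigwedge^{\bullet}} \C^{r} \otimes
   \HH^{\bullet}(Z, \Omega_{\F}^{\bullet}(E))^{T},
\]
compatible with increasing $E$. In particular,
$\sum \beta^{j}(E) t^{j} = (1+t)^{r} \sum \mu^{j}(E) t^{j}$.
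\end{lemma}

\pf Choose a cover of $Z$ by $T$-stable affine open sets \cite{Sumihiro},
and let $A^{\bullet}$ be the $T$-invariant part of the total \v{C}ech
complex of $\Omega_{f}^{\bullet}(E)$. By Cartan's formula, the other
weight spaces are acyclic, and on $A^{\bullet}$ the contractions with the
$\xi_{k}$ anticommute with the differential. So do the operators
$\varepsilon_{k} \wedge$. Together these operators satisfy the relations
of the Clifford algebra $\operatorname{End}(\bigwedge^{\bullet} \C^{r})$.
Hence $A^{\bullet} \cong \bigwedge^{\bullet} \C^{r} \otimes
(A^{\bullet} / \sum \varepsilon_{k} \wedge A^{\bullet})$, and the last
factor is the $T$-invariant part of the \v{C}ech complex of
$\Omega_{\F}^{\bullet}(E)$. \qed

Give $\varphi^{*}L^{a}$ the logarithmic connection for which $\sigma^{a}$
is flat. Then $\Omega_{\F}^{\bullet} \otimes \varphi^{*}L^{a}$ is a
$Q$-equivariant complex, isomorphic to $\Omega_{\F}^{\bullet}(E_{a,0})$
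twisted by the character $\lambda_{a}$. We now let $Q$ vary. Put
$\widetilde{Z} = G \times_{Q} Z$, and define
$\pi : \widetilde{Z} \rightarrow X$ by $\pi[g,z] = g \varphi(z)$. The
complex $\Omega_{\F}^{\bullet}$ induces a complex $\K^{\bullet}$ on
$\widetilde{Z}$, and $\Omega_{\F}^{\bullet} \otimes \varphi^{*}L^{a}$
induces a complex $\K^{\bullet} \otimes \pi^{*}L^{a}$. Write
$\mathcal{L}(\lambda)$ for the line bundle $G \times_{B} \C_{\lambda}$ on
$G/B$.

\begin{proposition} \label{horospheres}
For all $a \in \Z^{s}$,
\[
   \dim \HH^{i}(\widetilde{Z}, \K^{\bullet} \otimes \pi^{*}L^{a}) =
   \sum_{u \in M} \sum_{j} \mu^{j}(E_{a,u}) \cdot
   h^{i-j}(G/B, \mathcal{L}(\lambda_{a} + u)).
\]
There is a constant $A$ such that $\mu^{j}(E_{a,u}) = 0$ when
$|u| > A \| a \|$.
\end{proposition}

\pf Contraction with the vector fields of $T \cap K$ is defined on
$\Omega_{\F}^{\bullet}(E)$, so this torus acts trivially on the
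hypercohomology. The weights of $T$ in
$\HH^{j}(Z, \Omega_{\F}^{\bullet} \otimes \varphi^{*}L^{a})$ therefore
lie in $\lambda_{a} + M$. Multiplication by $x^{u}$ is an isomorphism of
complexes from $\Omega_{\F}^{\bullet}(E_{a,u})$ to
$\Omega_{\F}^{\bullet}(E_{a,0})$, so the weight $\lambda_{a} + u$ has
multiplicity $\mu^{j}(E_{a,u})$.

To bound the weights, embed $X$ in a product of projective spaces by the
$L_{k}$. There, each $R^{k}\varphi_{*}\Omega_{\F}^{j}$ has a left
resolution by finite sums of $T$-equivariant line bundles, and only
finitely many terms are needed to compute its cohomology. After twisting
by $\O(a)$, these line bundles have cohomology with weights of size
$O(\| a \|)$. This proves the last statement.

For the formula we may pull back to $G \times_{B} Z$, which is a
$Q/B$-bundle over $\widetilde{Z}$. It then suffices to show that the
derived direct image of our complex on $G/B$ is a direct sum of shifted
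line bundles, one for each weight just found. Write $B = UT$ with $U$
unipotent, and let $Z^{\flat}$ denote $Z$ with $B$ acting through $T$.
Let $B$ act on $U \times Z$ by $g't \cdot (g, z) = (g' t g t^{-1}, tz)$.
The action map and the projection
\[
   Z \longleftarrow U \times Z \longrightarrow Z^{\flat}
\]
are $B$-equivariant. The projection pulls
$\Omega_{\F}^{\bullet}(E_{a,0})$ back into
$\Omega_{U}^{\bullet} \boxtimes \Omega_{\F}^{\bullet}(E_{a,0})$. This
induces an isomorphism on hypercohomology, because $U$ is an affine
space. The same holds for the action map, since it differs from the
projection by the automorphism $(g,z) \mapsto (g, gz)$, which preserves
$f$, the $x^{u}$, and the boundary components.

Now twist by $\lambda_{a}$ and form the three associated bundles over
$G/B$. By local triviality, the three complexes have isomorphic derived
direct images. For $Z^{\flat}$, the direct image is associated with the
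\v{C}ech complex of a $T$-stable affine cover, on which $B$ acts through
$T$. A complex of rational $T$-modules is the direct sum of its
cohomology and an acyclic complex, which gives the required splitting.
\qed

\section{Asymptotic cohomological functions and the integral formula}

We keep the notation of Section 3, and define $\Pi$ and $\ell$ by
(\ref{weyl}). We first extract the leading term from Proposition
\ref{horospheres}.

By Lemma \ref{clifford}, $\mu^{j}$ is a fixed integer combination of the
$\beta^{k}$. So Section 2 provides a piecewise polynomial function
$\widehat{\mu}^{j}$ on $\R^{\Delta}$, homogeneous of degree $c$, such
that $\mu^{j} - \widehat{\mu}^{j}$ is zero if $c = 0$ and bounded if
$c = 1$. For $a \in \R^{s}$ and $i \in \Z$, set
\[
   \Phi^{i}(a) = \int_{M_{\R}}
   \widehat{\mu}^{\, i + \ell(\lambda_{a} + u)}(E_{a,u}) \,
   |\Pi(\lambda_{a} + u)| \, du.
\]
The integrand is piecewise polynomial in $(a,u)$. It vanishes for
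$|u| > A|a|$, because $\widehat{\mu}^{j}(E) = \lim \mu^{j}(mE)/m^{c}$ at
lattice points. Thus $\Phi^{i}(a)$ is a finite sum of integrals of
polynomials over polytopes, which are the fibers over $a$ of fixed
rational cones. On each cone of a suitable fan in $\R^{s}$, these
polytopes have constant combinatorial type and their vertices depend
linearly on $a$. Triangulating them shows that $\Phi^{i}$ is piecewise
polynomial, and homogeneous of degree $n$.

Let $\lambda$ be a character of $Q$. By Bott's theorem and Weyl's
dimension formula, $h^{k}(G/B, \mathcal{L}(\lambda))$ is $|\Pi(\lambda)|$
for $k = \nu - \ell(\lambda)$ and zero for other $k$, up to an error
$O(\| \lambda \|^{\nu - 1})$ that is absent when $\nu = 0$. Substitute
this in Proposition \ref{horospheres}. The sum has $O(\| a \|^{r})$
nonzero terms, and comparing it with the integral gives
\begin{equation} \label{leading}
   \dim \HH^{i + \nu}(\widetilde{Z}, \K^{\bullet} \otimes \pi^{*}L^{a})
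   = \Phi^{i}(a) + O(\| a \|^{n-1}).
\end{equation}

We next express the left hand side in terms of $X$. Let
$Y \rightarrow X$ be the $(\C^{*})^{s}$-torsor with structure sheaf
$\bigoplus_{a} L^{a}$, and let $\D$ be the sheaf on $X$ of invariant
differential operators on $Y$. Locally
$\D \cong \D_{X}[\theta_{1}, \ldots, \theta_{s}]$, where the Euler
operators $\theta_{k}$ are central. Each $L^{a}$ is a left $\D$-module on
which $\theta_{k}$ acts by $a_{k}$. For a bounded complex $\N$ of right
$\D$-modules with coherent cohomology, set
\[
   h^{i}(\N, a) = \dim \HH^{i}(X, \N \otimes_{\D}^{\mathbf{L}} L^{a}).
\]
The rank of a $\D$-module means the dimension of its extension to the
division ring of fractions of the generic stalk of $\D$.

\begin{definition}
A function $\psi : \Z^{s} \rightarrow \R$ is negligible if
$\sum_{|a| \leq m} |\psi(a)| = o(m^{n+s})$.
\end{definition}

\noindent The following result, which does not involve $G$, is proved in
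the appendix.

\begin{proposition} \label{ranks}
Let $\N$ be a bounded complex of right $\D$-modules with coherent
cohomology, and let $b_{j} = \rk \mathcal{H}^{j}(\N)$. Then
\[
   h^{i}(\N, a) - \sum_{j} b_{j} \, h^{i-j}(X, L^{a})
\]
is negligible for every $i$.
\end{proposition}

The dual $\mathcal{T}$ of $\K^{1}$ is an involutive sheaf of logarithmic
vector fields on $\widetilde{Z}$. Its flat actions on the $\pi^{*}L_{k}$
lift it to a sheaf of invariant vector fields on
$\widetilde{Y} = \widetilde{Z} \times_{X} Y$. These act on the left on
$\pi^{*}\D$, which is the invariant part of the transfer bimodule
$\D_{\widetilde{Y} \rightarrow Y}$. The de Rham complex
$\K^{\bullet} \otimes \pi^{*}\D$ of this action is a complex of right
$\pi^{-1}\D$-modules. For the rest of this section, let
\[
   \N = R\pi_{*}(\K^{\bullet} \otimes \pi^{*}\D).
\]
Its cohomology is coherent, since $\pi$ is proper and
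$R^{k}\pi_{*}(\K^{j} \otimes \pi^{*}\D) = R^{k}\pi_{*}\K^{j} \otimes \D$.
The projection formula gives
$\N \otimes^{\mathbf{L}}_{\D} L^{a} \cong
R\pi_{*}(\K^{\bullet} \otimes \pi^{*}L^{a})$. Put
$b(t) = \sum b_{j}t^{j}$. By (\ref{leading}) and Proposition \ref{ranks},
\begin{equation} \label{key}
   b(t) \cdot \sum_{i} h^{i}(X, L^{a}) \, t^{i} \equiv
   t^{\nu} \sum_{i} \Phi^{i}(a) \, t^{i},
\end{equation}
where $\equiv$ means that corresponding coefficients differ by negligible
functions.

\begin{lemma} \label{nonzero}
The polynomial $b(t)$ is not zero.
\end{lemma}

\pf On $Z$, every $B$-eigenvector in $H^{0}(X, L^{a})$ is the product of
some $x^{u}\sigma^{a}$ with a rational function on $C$. It is therefore
killed by the differential of
$\Omega_{\F}^{\bullet} \otimes \varphi^{*}L^{a}$. So every highest weight
in $H^{0}(X, L^{a})$ has the form $\lambda_{a} + u$, and occurs at most
$\mu^{0}(E_{a,u})$ times. By Weyl's formula,
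$h^{0}(X, L^{a}) \leq \Phi^{0}(a) + O(\| a \|^{n-1})$. Since the $L_{k}$
are ample, $\Phi^{0}$ is not negligible, and the lemma follows from
(\ref{key}). \qed

\noindent \textbf{Theorem 1 (Piecewise polynomiality)} \emph{Let $X$ be a
complete $G$-variety of complexity at most one. Then $\h^{i}(D)$ is a
limit for every Cartier divisor $D$, and $\h^{i}$ is piecewise polynomial
on $N^{1}(X)_{\R}$. If $X$ is normal and $A_{n-1}(X)$ is finitely
generated, then the limit exists for all Weil divisors and extends to a
continuous, piecewise polynomial function on $A_{n-1}(X)_{\R}$.}

\vspace{10 pt}

\pf For Cartier divisors we may replace $X$ by a smooth projective
$G$-variety mapping birationally onto it, using normalization, the
equivariant Chow lemma \cite{Sumihiro}, and equivariant resolution. By
Lemma \ref{nonzero}, we can divide (\ref{key}) by $b(t)$ in $\Q((t))$.
Thus $h^{i}(X, L^{a})$ differs by a negligible function from a fixed
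rational linear combination $\Psi^{i}(a)$ of the $\Phi^{j}(a)$. It
follows that the functions
\[
   F_{m}(x) = m^{-n} \, h^{i}(X, L^{\lfloor mx \rfloor}),
   \qquad x \in \R^{s},
\]
converge to $\Psi^{i}$ locally in $L^{1}$. By (\ref{growth}) below,
$|F_{m}(x) - F_{m}(x')| = O(|x - x'| + 1/m)$ on bounded sets. So the
$F_{m}$ converge locally uniformly to a continuous function, which agrees
with $\Psi^{i}$ on the interior of each maximal cone of a finite rational
fan. Every line bundle is of the form $L^{a}$ for a suitable choice of
the $L_{k}$, so the limit defining $\h^{i}$ exists. Choosing the $L_{k}$
to give a basis of $N^{1}(X)_{\R}$ shows that $\h^{i}$ is piecewise
polynomial.

Now suppose $X$ is normal and $A_{n-1}(X)$ is finitely generated. A
resolution of $X$ then has finitely generated Picard group, so $C$ is a
point or $\P^{1}$, and $X$ is rational by the local structure theorem.
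Choose Weil divisors $D_{1}, \ldots, D_{s}$ that generate $A_{n-1}(X)$
and include the complements of the members of an affine open cover. Put
$D_{a} = \sum a_{k}D_{k}$ and
$\mathcal{R} = \bigoplus_{a \in \Z^{s}} \O(D_{a})$. The global sections
of $\mathcal{R}$ are the regular functions on a torsor over the smooth
locus of $X$, which is a rational $G \times (\C^{*})^{s}$-variety of
complexity at most one. Knop's theorem \cite{Knop} says that the regular
functions on a normal unirational variety of complexity at most one form
a finitely generated algebra. Localizing at the canonical sections of the
chosen complements, we see that $\mathcal{R}$ is generated over $\O_{X}$
by its pieces in a finite set of degrees $S \subset \Z^{s}$.

Given $a$, choose $k > 0$ such that $\bigoplus_{m \geq 0} \O(mkD_{a})$ is
generated in degree one. Its Proj is the blowup $X_{a}$ of the fractional
ideal $\O(kD_{a})$. This is a $G$-variety, on which the fractional ideal
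generates $\O(kF_{a})$ for a $\Q$-Cartier divisor $F_{a}$. For
$0 \leq j < k$, the finitely generated module
$\bigoplus_{m \geq 0} \O((mk + j)D_{a})$ defines a coherent sheaf
$\mathcal{G}_{j}$ of rank one on $X_{a}$. By Serre's theorems, for
$m \gg 0$,
\[
   h^{i}(X, \O((mk+j)D_{a})) = h^{i}(X_{a}, \mathcal{G}_{j}(mkF_{a}))
   = h^{i}(X_{a}, \O(mkF_{a})) + O(m^{n-1}).
\]
Hence $\h^{i}(D_{a})$ is a limit, and is equal to $\h^{i}(F_{a})$.

It remains to see how $F_{a}$ varies; we argue as in
\cite[Section 4]{ELMNP}. The coefficient of $F_{a}$ along a divisorial
valuation $v$ is
\[
   - \inf_{m} \frac{v(\O(mD_{a}))}{m} = - \min \Big\{
   \sum_{e \in S} c_{e} \, v(\O(D_{e})) : c_{e} \geq 0, \
   \sum_{e \in S} c_{e} e = a \Big\}.
\]
The value of this linear program is linear in $a$ on each closed cone of
a fan that refines all cones spanned by subsets of $S$. Such a fan does
not depend on $v$, and we may take it to be simplicial. Let $X'$ be a
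smooth projective $G$-variety that maps birationally to $X_{a}$ for each
ray generator $a$. Then, up to birational pullback, every $F_{a}$ is a
$\Q$-divisor on $X'$, and $a \mapsto [F_{a}]$ extends to a continuous,
piecewise linear map $\R^{s} \rightarrow N^{1}(X')_{\R}$. By the Cartier
case, $a \mapsto \h^{i}(D_{a})$ extends to a continuous, piecewise
polynomial function. It is homogeneous and, at lattice points, depends
only on the class of $D_{a}$. So it descends to $A_{n-1}(X)_{\R}$. \qed

Now let $X$ be smooth, projective, and spherical. Then $X^{\circ}$ is the
open $B$-orbit, and $Q$, $M$, and $Z$ are as in the introduction. Choose
the $\sigma_{k}$ so that their divisors generate the group of $B$-stable
divisors.

\begin{lemma} \label{monomial}
In this situation $b(t) = w t^{\nu}$ for a positive integer $w$.
\end{lemma}

\pf For $k \geq 0$, construct $\N_{k}$ from
$\Omega_{\F}^{\bullet}(k \, \partial Z)$ in the same way that $\N$ was
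constructed from $\Omega_{\F}^{\bullet}$. We claim that the cone $\N'$ of
$\N \rightarrow \N_{k}$ has cohomology of rank zero. The Leray spectral
sequence over $G/B$ bounds $h^{i}(\N', a)$ by
\[
   \sum_{u, j} \dim \HH^{j} \big( Z, \Omega_{\F}^{\bullet}(E_{a,u} +
   k \, \partial Z) / \Omega_{\F}^{\bullet}(E_{a,u}) \big)^{T} \cdot
   h^{i-j}(G/B, \mathcal{L}(\lambda_{a} + u)).
\]
By (\ref{topology}) and Lemma \ref{clifford}, the first factor is
bounded. As in Proposition \ref{horospheres}, it vanishes unless
$|u| = O(\| a \|)$. By Lemmas \ref{residue} and \ref{clifford}, it also
vanishes unless some coefficient of $E_{a,u}$ lies in $[-k, 0)$. Each
coefficient is a nonzero linear function of $(a,u)$, because
$\varphi(D_{\rho})$ lies in the divisor $X \smallsetminus X^{\circ}$.
Hence $\sum_{|a| \leq m} h^{i}(\N', a) = O(m^{\nu + r + s - 1})$. Since
$h^{0}(X, L^{a})$ is not negligible, Proposition \ref{ranks} proves the
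claim.

Passing to the direct limit over $k$, we find that $b_{j}$ is the rank of
$R^{j}\pi^{\circ}_{*}(\K^{\bullet} \otimes \pi^{*}\D)$, where
$\pi^{\circ}$ is the restriction of $\pi$ to $G \times_{Q} Z^{\circ}$. On
this open set, $\mathcal{T} \rightarrow \pi^{*}T_{X}$ is injective on
fibers. So the associated graded of $\K^{\bullet} \otimes \pi^{*}\D$ for
the order filtration is the Koszul complex of $\nu$ independent linear
forms. The complex is therefore exact in degrees less than $\nu$, and
$b_{j} = 0$ for $j < \nu$.

Let $\sigma$ be a section with divisor $X \smallsetminus X^{\circ}$. The
stabilizer of the line $\C \sigma$ is $Q$, so $gQ \mapsto [g\sigma]$
embeds $G/Q$ in a projective space. The variety $G \times_{Q} X^{\circ}$
is the complement in $G/Q \times X$ of the relative hyperplane section
$(g\sigma)(x) = 0$, and $G \times_{Q} Z^{\circ}$ is finite over it. Thus
$\pi^{\circ}$ is affine, and $b_{j} = 0$ for $j > \nu$. Finally,
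$b_{\nu} \neq 0$ by Lemma \ref{nonzero}. \qed

\noindent \emph{Proof of Theorem \ref{formula}:} Write
$D = \operatorname{div} \sigma^{a}$. By (\ref{topology}) and Lemma
\ref{clifford}, $\widehat{\mu}^{j}(E_{a,u}) = \mu_{I}^{j}$ for
$u \in P_{D,I}$, and this number is zero if $P_{D,I}$ is unbounded. So
the first formula says that $\h^{i}(D) = (n!/w) \, \Phi^{i}(a)$. By Lemma
\ref{monomial} and the proof of Theorem \ref{main}, this identity holds
for all $i \in \Z$ and all $a$ in a dense open subset of $\R^{s}$.

The hypothesis on $D$ means that, for almost every $u$, no coefficient of
$E_{a,u}$ is zero. Also, $\mu_{I}^{\, i + \ell(\lambda)} |\Pi(\lambda)|$
is continuous in $\lambda$. By dominated convergence, $\Phi^{i}$ is
continuous at $a$, which proves the first formula. The second follows by
taking the alternating sum over $i$, since
$(D^{n}) = \sum (-1)^{i} \h^{i}(D)$ and
$\Pi = (-1)^{\ell} |\Pi|$. \qed

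\section{Converse to Serre vanishing on complete varieties}

As in \cite{dFKL}, we use the fact that a negative curve forces sections
to vanish to linearly growing order. A Koszul complex takes the place of
the restrictions to ample divisors used there.

\vspace{10 pt}

\noindent \textbf{Theorem 3 (Converse to Serre vanishing)} \emph{Let $X$
be a complete normal $\Q$-factorial variety. A class in $N^{1}(X)_{\R}$
is ample if and only if it has a neighborhood on which
$\h^{1}, \ldots, \h^{n}$ are zero.}

\vspace{10 pt}

\pf One direction is Serre vanishing. For the other, recall Kleiman's
theorem that on a complete $\Q$-factorial variety the ample cone is the
interior of the nef cone \cite[IV.2]{Kleiman}. So it suffices to show
that a Cartier divisor $D$ is nef if $\h^{1}, \ldots, \h^{n}$ vanish near
its class.

Suppose not. Then there is a projective resolution $X' \rightarrow X$
containing a smooth curve $\Gamma$ on which $D$ has negative degree. A
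section of $\O(mD)$ that vanishes to order exactly $j$ along $\Gamma$
gives a nonzero section of
$\operatorname{Sym}^{j} N^{*}_{\Gamma/X'} \otimes \O(mD)$. Embedding
$N^{*}_{\Gamma/X'}$ in a sum of copies of an ample line bundle, we see
that $j \geq \epsilon m$ for a constant $\epsilon > 0$.

Choose $x' \in \Gamma$, with image $x \in X$, and a system of parameters
$g_{1}, \ldots, g_{n}$ at $x$. Let $A_{j}$ be a Cartier multiple of the
divisor of zeros of $g_{j}$. Then $x$ is an isolated point of
$A_{1} \cap \cdots \cap A_{n}$. Decrease $\epsilon$ so that it is
rational and $\h^{1}, \ldots, \h^{n}$ vanish at
$D - \epsilon \sum_{j \in J} A_{j}$ for every $J$. Consider those $m$ for
which $k = \epsilon m$ is an integer.

Let $\mathcal{C}^{\bullet}$ be the Koszul complex of the equations of
$kA_{1}, \ldots, kA_{n}$, placed in degrees $-n, \ldots, 0$ and tensored
with $\O(mD)$. The cokernel of
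$H^{0}(X, \O(mD)) \rightarrow \HH^{0}(X, \mathcal{C}^{\bullet})$ has
dimension at most
\[
   \sum_{J \neq \emptyset} h^{\# J} \Big( X, \O \big( mD - k
   \textstyle{\sum_{j \in J}} A_{j} \big) \Big) = o(m^{n}).
\]
In the derived category, $\mathcal{C}^{\bullet}$ is the direct sum of a
complex supported at $x$ and one supported away from $x$. So
$\HH^{0}(X, \mathcal{C}^{\bullet})$ surjects onto
$\mathcal{H}^{0}(\mathcal{C}^{\bullet})_{x}$, and hence onto
$\O_{X,x}/\mathfrak{a}_{k}$, where $\mathfrak{a}_{k}$ is the ideal of
functions vanishing to order at least $k$ at $x'$. Every global section
of $\O(mD)$ maps to zero in this quotient. Therefore
$\dim \O_{X,x}/\mathfrak{a}_{k} = o(k^{n})$.

On the other hand, the $g_{j}$ are algebraically independent. The divisor
of zeros of a nonzero polynomial of degree at most $e$ in the $g_{j}$ has
degree $O(e)$ in a projective embedding of $X'$, and so has multiplicity
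$O(e)$ at $x'$. Thus $\dim \O_{X,x}/\mathfrak{a}_{k}$ is at least a
positive multiple of $k^{n}$, a contradiction. \qed

We can now see that the hypotheses of Theorem \ref{main} are sharp.
Suppose all $\h^{i}$ are piecewise polynomial on a smooth projective
variety. By Theorem \ref{serre}, or by \cite{dFKL}, the nef cone is the
union of those maximal cones on which the higher $\h^{i}$ vanish, so it
is polyhedral. Let $S$ be the blowup of $\P^{2}$ at nine very general
points. It has infinitely many $(-1)$-curves, so its nef cone is not
polyhedral. The conclusion of Theorem \ref{main} therefore fails for the
$G$-variety $G/B \times S$, which has complexity two.

For a nonreductive example, place the nine points in the plane at
infinity of $\P^{3}$, and let $X$ be their blowup. The translation group
$\C^{3}$ acts on $X$ with an open orbit, whose complement consists of $S$
and nine exceptional planes. By the Borel fixed point theorem, every
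curve degenerates into this complement. Since each exceptional plane
meets $S$ in a line, the restriction isomorphism
$N^{1}(X)_{\R} \rightarrow N^{1}(S)_{\R}$ identifies the two nef cones.
So the conclusion fails for $X$ as well.

\section{Appendix: Complexes of differential operators}

Here we prove Proposition \ref{ranks}. Let $X$ be any smooth projective
variety of dimension $n$, with very ample line bundles
$L_{1}, \ldots, L_{s}$, and define $\D$ as in Section 4. Analogous
statements for coherent $\O_{X}$-modules and their complexes are due to
K\"uronya \cite[Proposition 2.5]{Kuronya} and Li \cite{Li}. The new
difficulty is that a $\D$-module of rank zero can be supported on all of
$X$. We deal with it by means of the following theorem.

\vspace{10 pt}

\noindent \textbf{Stafford's Theorem} \cite{Stafford},
\cite[Section 6.7]{MR}. \emph{Let $R$ be a simple Noetherian domain of
finite Krull dimension. There is an integer $g$ such that every right
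ideal of $R$, and every finitely generated torsion right $R$-module, can
be generated by $g$ elements.}

\vspace{10 pt}

\noindent A finitely generated torsion free module of rank $e$ embeds in
$R^{e}$, so it is an iterated extension of $e$ right ideals. Hence every
finitely generated module of rank at most $e$ can be generated by
$(e+1)g$ elements. The idea of applying such a bound to a direct sum of
many copies of one module is borrowed from the theory of Sylvester rank
functions on simple Noetherian rings; see \cite{JL}.

We also need the standard estimates
\begin{equation} \label{growth}
   \begin{array}{c}
   h^{i}(X, \mathcal{G} \otimes L^{a}) =
   O(\| a \|^{\dim \operatorname{Supp} \mathcal{G}}), \\[4pt]
   h^{i}(X, L^{a} \otimes L_{k}) - h^{i}(X, L^{a}) = O(\| a \|^{n-1}),
   \end{array}
\end{equation}
where $\mathcal{G}$ is a fixed coherent $\O_{X}$-module. They follow by
restricting to general members of the $|L_{k}|$ and using induction on
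the dimension of the support.

\begin{lemma} \label{support}
If $\N$ is a coherent right $\D$-module, then
$h^{i}(\N, a) = O(\| a \|^{\dim \operatorname{Supp} \N})$.
\end{lemma}

\pf We use descending induction on $i$. For $i > n$ the group is zero,
since $\N \otimes^{\mathbf{L}}_{\D} L^{a}$ lies in nonpositive degrees.
Choose a coherent $\O_{X}$-submodule $\mathcal{G}$ that generates $\N$,
and let $\N'$ be the kernel of $\mathcal{G} \otimes \D \rightarrow \N$.
The supports of $\mathcal{G}$ and $\N'$ lie in that of $\N$, and
\[
   h^{i}(\N, a) \leq h^{i}(X, \mathcal{G} \otimes L^{a}) +
   h^{i+1}(\N', a).
\]
Now apply (\ref{growth}). \qed

\begin{lemma} \label{torsion}
If $\N$ is a coherent right $\D$-module of rank zero, then $h^{i}(\N, a)$
is negligible.
\end{lemma}

\pf For any coherent $\N$, set
\[
   \gamma^{i}(\N) = \limsup_{m} \ m^{-n-s} \sum_{|a| \leq m}
   h^{i}(\N, a).
\]
This is finite by Lemma \ref{support}. Let $R$ be obtained from the
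generic stalk of $\D$ by inverting the nonzero polynomials in the
$\theta_{k}$, and write $\N_{R}$ for the corresponding localization of
$\N$. The ring $R$ is the tensor product of the field $\C(\theta)$ with
the ring of differential operators of $\C(X)$, which is simple with
center $\C$. So $R$ is simple. It is a Noetherian domain of finite Krull
dimension, being a localization of a filtered ring whose associated
graded is a polynomial ring over $\C(X)$. Thus Stafford's theorem
applies.

Suppose first that $\N_{R} = 0$. Then $q\N$ is supported on a proper
closed subset, for some nonzero polynomial $q(\theta)$. Also
$h^{i}(\N/q\N, a) = 0$ unless $q(a) = 0$, which happens for only
$O(m^{s-1})$ of the points with $|a| \leq m$. By Lemma \ref{support},
$\gamma^{i}(\N) = 0$ for all $i$.

Next we claim that, for each $i$ and $e$, the number $\gamma^{i}(\N)$ is
bounded as $\N$ runs over all coherent modules of rank at most $e$. Again
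use descending induction on $i$. Choose $e' = (e+1)g$ elements of the
generic stalk of $\N$ that generate $\N_{R}$. Clearing their poles gives,
for some $k$, a map
\[
   (L_{1}^{-k} \otimes \D)^{\oplus e'} \rightarrow \N
\]
that is surjective over $R$. By the previous paragraph, all $\gamma^{j}$
vanish on its cokernel. Its kernel $\N'$ has rank at most $e'$. By
(\ref{growth}), $\gamma^{i}(L_{1}^{-k} \otimes \D) = \gamma^{i}(\D)$, so
\[
   \gamma^{i}(\N) \leq e' \, \gamma^{i}(\D) + \gamma^{i+1}(\N').
\]
This proves the claim.

Finally, if $\N$ has rank zero then so does $\N^{\oplus k}$. Hence
$k \, \gamma^{i}(\N) = \gamma^{i}(\N^{\oplus k})$ is bounded
independently of $k$, and $\gamma^{i}(\N) = 0$. \qed

\noindent \emph{Proof of Proposition \ref{ranks}:} Let $\sigma$ be a
nonzero section of $L_{1}$, and let $X_{\sigma}$ be the affine open set
where it does not vanish. In the derived category of right $\D$-modules,
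\[
   \varinjlim_{k} \operatorname{Hom} (L_{1}^{-k} \otimes \D[-j], \N)
   = \varinjlim_{k} \HH^{j}(X, \N \otimes_{\O} L_{1}^{k})
   = \Gamma(X_{\sigma}, \mathcal{H}^{j}(\N)),
\]
where the transition maps are given by $\sigma$. Choose $b_{j}$ sections
of $\mathcal{H}^{j}(\N)$ over $X_{\sigma}$ that form a basis over the
division ring of fractions. For $k$ large, they define a morphism
\[
   \bigoplus_{j} (L_{1}^{-k} \otimes \D)^{\oplus b_{j}}[-j]
   \longrightarrow \N
\]
whose cone has coherent cohomology of rank zero. By Lemma \ref{torsion}
and the long exact sequences, $h^{i}(\N, a)$ differs by a negligible
function from $\sum_{j} b_{j} \, h^{i-j}(X, L_{1}^{-k} \otimes L^{a})$.
By (\ref{growth}), the twist by $L_{1}^{-k}$ can be dropped. \qed

\end{document}
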